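\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\MK}{\overline M^{K}}
\newcommand{\MG}{\overline M^{GIT}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[From GIT to log K-stability]{A direct passage from GIT to log K-stability for cubic surfaces and projective spaces}
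\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20, 14J45, 14D22, 14L24}

\begin{abstract}
Gallardo, Martinez-Garcia and Spotti identified the Gromov--Hausdorff compactification of K\"ahler--Einstein cubic surfaces, with large cone angle along a hyperplane section, with a GIT quotient. We give a short proof of their theorem which works for every rational angle parameter at once. A divisor over the surface determines a one-parameter subgroup, and an elementary estimate compares the Fujita--Li invariant of the former with the Hilbert--Mumford weight of the latter. No normalised volumes and no classification of singularities or of semistable pairs are needed. The same method proves their theorem on hypersurfaces in projective space, without the Gap Conjecture.
\end{abstract}
\maketitle

\section{Introduction}

A log Fano pair $(X,(1-\beta)D)$ given by explicit equations has two notions of stability: log K-stability, and GIT stability of the equations. The usual way to compare them is the moduli continuity method \cite{OSS,GMS}, in which one bounds the singularities of an unknown limit of K\"ahler--Einstein pairs until the limit can be recognised. In this note we go in the opposite direction, and check by hand that a GIT polystable pair is K-polystable. Limits are then recognised for free, because K-polystable limits are unique.

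We work over $\CC$. As in \cite[\S2]{GMS}, the parameter $\beta$ is rational. Pairs formed by a cubic surface and a plane are parametrised by $\PP^{19}\times\PP^3$. Let $\MG_t$ be the GIT quotient of this space by $\mathrm{SL}(4)$ for the polarisation $\cO(a,b)$ with $t=b/a$. Let $\MK_{3,\beta}$ be the Gromov--Hausdorff compactification of the space of K\"ahler--Einstein pairs $(X,(1-\beta)D)$, where $X$ is a smooth cubic surface and $D$ is a smooth hyperplane section.

\begin{theorem}\label{thm:cubic}
Let $0<\beta<1$ and $t(\beta)=\frac{9(1-\beta)}{9-\beta}$. Every pair in $\MK_{3,\beta}$ is a GIT$_{t(\beta)}$-polystable cubic surface with a hyperplane section, and the resulting map
\[
\MK_{3,\beta}\longrightarrow\MG_{t(\beta)}
\]
is a homeomorphism. It identifies the log CM $\QQ$-line bundle with the ample $\QQ$-line bundle induced by $\cO\big(9-\beta,\,9(1-\beta)\big)$.
\end{theorem}

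For $\beta>\sqrt3/2$ this is \cite[Theorem 1.1]{GMS}. (The ratio $a/b$ printed there should read $b/a$, as in Section 3 of that paper.) The original proof starts from Tian's K\"ahler--Einstein metrics on smooth cubic surfaces. It then uses the Li--Liu bound on normalised volumes, the classification of $\QQ$-Gorenstein smoothable quotient singularities, the structure of canonical del Pezzo surfaces, and the computer-assisted classification of semistable pairs \cite{GM}. Martinez-Garcia, Papazachariou and Zhao \cite{MPZ} later used the theory of K-moduli and wall-crossing to reach all $\beta$, and obtained an isomorphism of stacks. So only the proof of Theorem \ref{thm:cubic} is new, and it uses none of the results just listed.

Our argument also applies to the second main result of \cite{GMS}.

\begin{theorem}\label{thm:Pn}
Let $n\geq1$, $d\geq2$ and
\begin{equation}\label{eq:range}
1-\frac{n+1}{(2n-1)d}<\beta<1 .
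\end{equation}
For a hypersurface $D\subset\PP^n$ of degree $d$, the pair $(\PP^n,(1-\beta)D)$ is K-polystable if and only if $D$ is GIT polystable. The Gromov--Hausdorff compactification of the smooth pairs of this kind is naturally homeomorphic to the GIT quotient of the space of hypersurfaces of degree $d$.
\end{theorem}

In \cite[Theorem 1.2]{GMS} this is deduced from the Gap Conjecture, for $d\geq n+1$ and
\[
1-\tfrac{n+1}{d}\big(1-\sqrt[n]2\,(1-\tfrac1n)\big)<\beta<1 .
\]
The interval \eqref{eq:range} contains this one, by Bernoulli's inequality $(1-\frac1{2n})^n\geq\frac12$. Ascher, DeVleming and Liu \cite{ADL} removed the conjecture for $\beta$ sufficiently close to $1$. For $n=2$ they found the optimal interval, which is larger than \eqref{eq:range}. A proof of the Gap Conjecture was announced in \cite{Gap}; we do not use it.

The proof of Theorem \ref{thm:cubic} has four steps.
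\begin{enumerate}[(1)]
\item A divisor $E$ over $X$ filters the linear forms. This gives a one-parameter subgroup, which degenerates $X$ to a cubic $\cX_0$. The divisor has a centre $Z\subset\cX_0$, and $Z$ lies in no plane.
\item The Fujita--Li invariant of $E$ is the Hilbert--Mumford weight, plus a discrepancy, minus an error term (Lemma \ref{lem:identity}).
\item If $\cX_0$ is irreducible, the discrepancy dominates the error, because a curve lying in no plane has degree at least $3$. If $\cX_0$ is a plane plus a quadric, the remaining error is at most half the Hilbert--Mumford weight (Proposition \ref{prop:cubic}).
\item So GIT polystable pairs are K-polystable, and by uniqueness they account for all limits (Section \ref{sec:proofs}).
\end{enumerate}
From K-stability we quote the valuative criterion (Theorem \ref{thm:val}) and, for step (4), the general facts on limits in Theorems \ref{thm:KE} and \ref{thm:BX}. None of them is specific to cubic surfaces or projective spaces.

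Section \ref{sec:val} sets up the comparison between divisors and one-parameter subgroups. Section \ref{sec:estimates} contains the estimates, and Section \ref{sec:proofs} draws the consequences for moduli. Subsection \ref{ss:Pn} is needed only for Theorem \ref{thm:Pn}.

\begin{rmk}
Several ingredients come from earlier work. The link between Futaki invariants and Hilbert--Mumford weights is due to Paul and Tian \cite{PT}. The extension of a valuation to a test configuration is taken from \cite{BHJ}. Bases compatible with two filtrations, and secant lines of the centre of a valuation, are used by Abban and Zhuang \cite{AZ}. The change of weights in Proposition \ref{prop:cubic} is the elementary transformation used by Corti \cite{Cor} and Koll\'ar \cite{Kol} to improve integral models of cubic surfaces.

Recent work on cubic hypersurfaces of higher dimension divides into cases according to the image of the limiting hyperplane system, much as we divide according to $Z$. See K.~Liu and H.~Xu \cite[Chapter 2]{LiuXu}, and their account of manuscripts of Kong--Shen--Zhao--Zhao and Pan--Wu. A relation similar to \eqref{eq:relation} appears in \cite{LiuXu} when the image is a quadric. Those arguments study a K-polystable limit, within the continuity method.
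\end{rmk}

\section{Valuations and Geometric Invariant Theory}\label{sec:val}

Put $c=1-\beta\in(0,1)$. We treat two cases together.
\begin{enumerate}
\item[(C)] $X=\{f=0\}\subset\PP^3$ is a cubic surface, $n=2$, and $D$ is cut out by a linear form $h$. The parameter space $\cH=\PP^{19}\times\PP^3$ is polarised by $\cO(8+c,9c)$, of slope $t(\beta)$. We put $r=\beta$.
\item[(P)] $X=\PP^n$, and $D$ is cut out by a form $h$ of degree $d\geq2$. The parameter space $\cH$ is the projective space of such forms. We assume \eqref{eq:range} and put $r=n+1-cd$.
\end{enumerate}
In both cases $-K_X-cD\sim_\QQ r\,\cO_X(1)$ with $r>0$. Let $G$ be the special linear group acting on $\cH$, and let $\MG$ be the quotient. Let $\cH^{sm}$ be the locus of \emph{smooth pairs}, those with $X$ and $D$ smooth.

\subsection{Two numerical criteria}
Choose homogeneous coordinates $x_i$ and integer weights $w_i$, and put $|w|=\sum w_i$. For a nonzero form $p$, let $w(p)$ be the least weight of its monomials, and let $p_w$ be the sum of its terms of that weight. Up to a positive factor, the Hilbert--Mumford weight is
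\begin{equation}\label{eq:mu}
\mu(w)=
\begin{cases}
\frac{2+c}{3}|w|-\frac{8+c}{9}\,w(f)-c\,w(h)&\text{in case (C)},\\[3pt]
\frac{cd}{n+1}|w|-c\,w(h)&\text{in case (P)}.
\end{cases}
\end{equation}
Indeed, the first line equals $\frac{8+c}9\big(\frac34|w|-w(f)\big)+c\big(\frac14|w|-w(h)\big)$. A pair is GIT semistable if and only if $\mu(w)\geq0$ for all coordinates and weights. If it is polystable and $\mu(w)=0$, then the initial forms of its equations define a pair in the same orbit \cite[Chapter 2]{MFK}.

We will use twice that \emph{a curve in the singular locus of an irreducible cubic surface is a line}. This holds because a general plane section is an irreducible cubic curve, and so has at most one singular point.

\begin{lemma}\label{lem:GIT}
Smooth pairs are GIT polystable. If $(X,D)$ is GIT semistable, then $X$ is normal.
\end{lemma}
\begin{proof}
In case (C), the discriminants of $f$ and of $f|_{h=0}$ are invariants of bidegrees $(32,0)$ and $(12,12)$. As $0<t(\beta)<1$, some product of positive powers of them has slope $t(\beta)$. Its nonvanishing locus is $\cH^{sm}$. In case (P) the discriminant of $h$ plays the same role. Stabilisers on $\cH^{sm}$ are finite, except for smooth quadrics, which form a single orbit. So all orbits in $\cH^{sm}$ are closed there, which proves the first claim.

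A cubic surface which is not normal either contains a plane $\{x_0=0\}$ or is singular along a line $\{x_0=x_1=0\}$. Take $w=(1,0,0,0)$ or $w=(1,1,0,0)$, respectively. Then $w(f)\geq|w|$, so $\mu(w)\leq-\frac{2\beta}9|w|<0$.
\end{proof}

From now on $X$ is normal. Let $R=\bigoplus R_m$ be its homogeneous coordinate ring, so that $R_m=H^0(X,\cO_X(m))$, and let $N_m=\dim R_m$. A prime divisor $E$ over $X$ has a log discrepancy $A_X(E)$, and the order of vanishing $v=\ord_E$ filters $R$. Set
\[
S(E)=\lim_{m\to\infty}\frac1{mN_m}\sum_j v(s_j),\qquad
\Phi(E)=A_X(E)-c\,v(h)-r\,S(E),
\]
where $(s_j)$ is a basis of $R_m$ compatible with the filtration. The limit exists and is positive. We call $\Phi(E)$ the \emph{Fujita--Li invariant}.

\begin{theorem}[Valuative criterion \cite{Fuj,Li,LX}; see {\cite[\S2]{BX}}]\label{thm:val}
If $\Phi(E)\geq0$ for all $E$, then $(X,cD)$ is klt and K-semistable. Suppose moreover that, whenever $\Phi(E)=0$, the Rees algebra of $v$ defines a test configuration with central fibre isomorphic to $(X,D)$. Then $(X,cD)$ is K-polystable.
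\end{theorem}

The second assertion combines two facts. It suffices to consider special test configurations \cite{LX}. Each nontrivial one comes, up to base change, from the Rees algebra of a divisor $E$, and its Donaldson--Futaki invariant is a positive multiple of $\Phi(E)$ \cite{BHJ,Fuj}.

\subsection{The one-parameter subgroup of a divisor}\label{ss:setup}
Fix $E$, lying on a resolution $Y$ of $X$. Choose coordinates $x_i$ compatible with the filtration of $R_1$ by $v$, and put $w_i=v(x_i)$. Thus $v=w$ on linear forms. As $\cO_X(1)$ has no base points, we may assume $w_0=0$. Set
\[
y_i=\tau^{-w_i}x_i,\qquad \cR=\CC[\tau,y_0,y_1,\dots]\subset R[\tau,\tau^{-1}],\qquad \cX=\Proj\cR\longrightarrow\mathbb A^1_\tau .
\]
For a form $p(x)$ put $\tilde p=\tau^{-w(p)}p$. This is a polynomial in $\tau$ and $y$ which reduces to $p_w(y)$ modulo $\tau$. In case (P), $\cX=\PP^n\times\mathbb A^1$. In case (C), $\cX$ is the family of cubics $\{\tilde f=0\}$, with central fibre $\cX_0=\{f_w=0\}$.

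Blow up $E\times\{0\}$ in $Y\times\mathbb A^1$, and let $\cE$ be the exceptional divisor dominating it. Suppose that $E=\{\zeta_1=0\}$ in local coordinates $\zeta$ on $Y$. Near a general point of $\cE$ we then have coordinates $(\tau,z)$ with
\begin{equation}\label{eq:chart}
\zeta=(\tau z_1,z_2,\dots,z_n),\qquad \cE=\{\tau=0\}.
\end{equation}
Let $V=\ord_\cE$, extended to $R_m[\tau,\tau^{-1}]$ by dividing by $x_0^m=y_0^m$. By \eqref{eq:chart},
\[
V\Big(\sum_i\tau^ip_i\Big)=\min_i\big(i+v(p_i)\big)\qquad\text{for }p_i\in R_m .
\]
In particular, every nonzero $\CC$-linear combination of the $y_i$ has $V=0$. The birational map $\psi$ from the blow-up to $\cX$ is regular at a general point of $\cE$. Let $Z\subset\cX_0$ be the closure of the image of $\cE$. We have just shown that
\begin{equation}\label{eq:nondeg}
Z\text{ is an irreducible variety contained in no hyperplane.}
\end{equation}

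In case (C) it follows that either $f_w$ is irreducible, or $\cX_0=P\cup Q$, where $P$ is a plane and $Q\supset Z$ is an irreducible quadric. Either way, each component of the singular locus of $\cX_0$ lies in a plane. Hence $\cX\to\mathbb A^1$ is smooth at a general point of $Z$, as it is in case (P).

Take local coordinates $(\tau,u_1,\dots,u_n)$ at such a point, and let $J=(\partial u_i/\partial z_j)$ be the Jacobian matrix of $\psi$ along the fibres. Define
\[
\alpha=V(\det J),\qquad e=\min\{i\in\mathbb Z: \tau^iJ^{-1}\text{ has no pole along }\cE\}.
\]
The next lemma is a form of the classical Izumi--Tougeron inequality.

\begin{lemma}\label{lem:Izumi}
We have $0\leq e\leq\alpha$, and $e>0$ if $\dim Z<n$. If a function $\varphi$ on $\cX$ is regular and not divisible by $\tau$ at the generic point of $Z$, then
\[
V(\varphi)\leq e\cdot\mult_Z(\varphi|_{\cX_0}).
\]
\end{lemma}
\begin{proof}
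Since $J$ is regular, $e\geq0$, and Cramer's rule gives $e\leq\alpha$. If $e=0$, then $J$ is invertible at a general point of $\cE$, so $\dim Z=n$. The vector fields $\tau^e\partial/\partial u_i$ are combinations of the $\partial/\partial z_j$ with regular coefficients. Hence each $\partial/\partial u_i$ lowers $V$ by at most $e$. Some derivative of $\varphi$ in the variables $u$, of order $\mult_Z(\varphi|_{\cX_0})$, is nonzero at a general point of $Z$, and so has $V=0$.
\end{proof}

There is a second filtration on $R_m$: let $W^iR_m$ be the span of the monomials of weight at least $i$. Then $\cR_m=\bigoplus_i\tau^{-i}W^iR_m$. Choose a basis $(s_j)$ of $R_m$ compatible with both $W$ and $v$, as one can for any two filtrations. Write $W(s_j)$ for the largest $i$ with $s_j\in W^iR_m$. The elements $\sigma_j=\tau^{-W(s_j)}s_j$ form a $\CC[\tau]$-basis of $\cR_m$, and $V(\sigma_j)=v(s_j)-W(s_j)$. Our error term is
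\[
\varepsilon=\lim_{m\to\infty}\frac1{mN_m}\sum_jV(\sigma_j).
\]

\begin{lemma}\label{lem:identity}
The limit $\varepsilon$ exists, and
\[
\Phi(E)=\mu(w)+\alpha-c\,V(\tilde h)-r\varepsilon .
\]
In case (C) we have $V(\tilde h)=0$. If $Z=\cX_0$, then $\Phi(E)=\mu(w)$ and $\cR$ is the Rees algebra of $v$.
\end{lemma}
\begin{proof}
Consider case (C), in the chart $x_0=y_0=1$. The residue $\omega$ of $dx_1dx_2dx_3/f$ generates $K_X$. So it has order $A_X(E)-1$ along $E$, and by \eqref{eq:chart} it has order $A_X(E)$ along $\cE$ as a relative form over $\mathbb A^1$. The residue $\tilde\omega$ of $dy_1dy_2dy_3/\tilde f$ generates $K_{\cX/\mathbb A^1}$, so it has order $\alpha$ along $\cE$. Since $\omega=\tau^{|w|-w(f)}\tilde\omega$, we get
\[
A_X(E)=|w|-w(f)+\alpha .
\]
The numbers $W(s_j)$ are the weights of the degree $m$ part of $\cR/\tau\cR=\CC[y]/(f_w)$. Their sum is $|w|\binom{m+3}4-|w|\binom m4-w(f)\binom m3$. As $mN_m\sim\frac32m^3$, we find that $\varepsilon$ exists and
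\[
S(E)=\tfrac13|w|-\tfrac19w(f)+\varepsilon .
\]
In case (P) the same computations give $A_X(E)=|w|+\alpha$ and $S(E)=\frac1{n+1}|w|+\varepsilon$. Finally $v(h)=w(h)+V(\tilde h)$, and $v(h)=w(h)$ when $h$ is linear. Comparing with \eqref{eq:mu} gives the formula.

If $Z=\cX_0$, then $\cX_0$ is integral and $\psi$ is an isomorphism at the generic point of $\cE$. So $\alpha$, $V(\tilde h)$ and all the $V(\sigma_j)$ vanish. In particular the filtrations $W$ and $v$ coincide.
\end{proof}

\section{Estimates for cubic surfaces and projective spaces}\label{sec:estimates}

We keep the notation of Subsection \ref{ss:setup}. It remains to deal with the divisors for which $Z\neq\cX_0$.

\subsection{Cubic surfaces}

\begin{prop}\label{prop:cubic}
In case (C), if $(X,D)$ is GIT semistable and $Z\neq\cX_0$, then $\Phi(E)>0$.
\end{prop}
\begin{proof}
Lemma \ref{lem:identity} reads $\Phi(E)=\mu(w)+\alpha-\beta\varepsilon$. Let $Q$ be the component of $\cX_0$ containing $Z$. We claim that
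\begin{equation}\label{eq:Bezout}
V(\sigma_j)\leq\ord_Q(\sigma_j)+\alpha m .
\end{equation}
This is clear if $Z=Q$, since then $V=\ord_Q$. Otherwise $Z$ is a curve, of degree at least $3$ by \eqref{eq:nondeg}. Let $\Gamma$ be the divisor of $\sigma_j$ on $\cX$ with the components of $\cX_0$ removed. Its fibres over $\mathbb A^1$ are effective $1$-cycles of degree $3m$ in $\PP^3$, so $Z$ has coefficient at most $m$ in the central one. At the generic point of $Z$, an equation for $\Gamma$ is $\varphi=\tau^{-\ord_Q(\sigma_j)}\sigma_j/y_0^m$. Hence $\mult_Z(\varphi|_{\cX_0})\leq m$, and Lemma \ref{lem:Izumi} gives \eqref{eq:Bezout}.

Suppose that $\cX_0$ is irreducible. Then $\ord_Q(\sigma_j)=0$, so $\varepsilon\leq\alpha$. Also $Z$ is a curve, so $\alpha>0$. Hence $\Phi(E)\geq\mu(w)+c\alpha>0$.

Suppose now that $\cX_0=P\cup Q$, and factor $f_w=\ell_0q_0$ accordingly. Both factors are homogeneous for $w$. Write
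\[
f=\ell q-g,
\]
where $\ell$ is linear, $q$ is quadratic, $\ell_w=\ell_0$ and $q_w=q_0$. Since $f$ is irreducible, $g\neq0$. So $k=w(g)-w(f)$ is a positive integer, at most $3\max w_i$. Choose $\ell$ and $q$ with $k$ maximal. Then
\begin{equation}\label{eq:max}
g_w\notin(\ell_0,q_0).
\end{equation}
Otherwise $g_w=\ell_0q_1+\ell_1q_0$, with $\ell_1$ and $q_1$ homogeneous of weights $w(\ell)+k$ and $w(q)+k$, and the choice $\ell-\ell_1$, $q-q_1$ would give a larger $k$. We now bound both $\mu(w)$ and $\varepsilon$ in terms of $k$.

\smallskip
\emph{The weight is large.} Replace by $\ell$ one of the coordinates occurring in $\ell_0$, keeping its weight. This does not change the function $w$ on forms. Now raise the weight of this coordinate by $k$. The new weights $w'$ satisfy $|w'|=|w|+k$ and $w'(h)\geq w(h)$. Since $f=\ell q-g$, they also satisfy $w'(f)\geq w(f)+k$. By semistability,
\begin{equation}\label{eq:large}
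0\leq\mu(w')\leq\mu(w)+\Big(\frac{2+c}3-\frac{8+c}9\Big)k=\mu(w)-\frac{2\beta k}9 .
\end{equation}

\emph{The error is small.} In $\cR$ we have
\begin{equation}\label{eq:relation}
\tilde\ell\,\tilde q=\tau^k\tilde g .
\end{equation}
As $\tilde q$ does not vanish on $P$, this gives $\ord_P(\tilde\ell)\geq k$. Let $\sigma$ be one of the $\sigma_j$, and put $i=\ord_Q(\sigma)$. Then $\sigma^k\tilde\ell^{\,i}$ has order at least $ki$ along both $P$ and $Q$. Since $\cR/\tau\cR=\CC[y]/(\ell_0q_0)$ is reduced, we can divide repeatedly by $\tau$ and write $\sigma^k\tilde\ell^{\,i}=\tau^{ki}\rho$ with $\rho\in\cR$. Multiplying by $\tilde q^{\,i}$ and using \eqref{eq:relation}, we obtain
\[
\sigma^k\tilde g^{\,i}=\rho\,\tilde q^{\,i}.
\]
By \eqref{eq:max}, $q_0|_P$ does not divide $g_w|_P$. So there is an irreducible curve $C\subset P$ with $\ord_C(q_0|_P)>\ord_C(g_w|_P)$. Restricting the last identity to $P$ gives
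\[
\ord_Q(\sigma)\leq k\,\ord_C(\sigma|_P).
\]
The $\sigma_j$ are linearly independent on $P\cup Q$, so those which vanish on $Q$ are linearly independent on $P$. The forms of degree $m$ on $P$ with order at least $l$ along $C$ make up a space of dimension at most $\binom{m-l+2}2$ for $l\leq m$, and there are no nonzero ones for $l>m$. Therefore
\[
\sum_j\ord_Q(\sigma_j)\leq k\sum_{l=1}^m\binom{m-l+2}2=k\binom{m+2}3 .
\]
Dividing by $mN_m\sim\frac32m^3$ and using \eqref{eq:Bezout}, we get $\varepsilon\leq\alpha+\frac k9$. Together with \eqref{eq:large}, this yields
\[
\Phi(E)\geq\frac{2\beta k}9+\alpha-\beta\Big(\alpha+\frac k9\Big)=\frac{\beta k}9+c\alpha>0.\qedhere
\]
\end{proof}

\begin{rmk}
The reducible case does occur. Let $E$ be the exceptional curve of the blow-up of a general point on a smooth cubic. Then $w=(0,1,1,2)$ and $f_w=x_0(x_0x_3+x_1x_2)$ in suitable coordinates, and $\alpha=0$. Here $S(E)=\frac76$, so $\varepsilon=\frac1{18}$ and $\Phi(E)<\mu(w)$. This is why the second one-parameter subgroup $w'$ is needed.
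\end{rmk}

\subsection{Projective spaces}\label{ss:Pn}
In case (P) we bound the error by interpolating at two points of $Z$.

\begin{lemma}\label{lem:secant}
In case (P), if $Z\neq\cX_0$, then $(n+1)\varepsilon\leq\alpha-\frac e2$.
\end{lemma}
\begin{proof}
By \eqref{eq:nondeg} we have $n\geq2$. At a general point $\xi\in\cE$, the matrix $\tau^eJ^{-1}$ defines a nonzero linear map on $T_{\psi(\xi)}\PP^n$. The lines through $\psi(\xi)$ with direction in its kernel lie in a hyperplane, and this hyperplane does not contain $Z$. So for general $\xi_0,\xi_1\in\cE$, the direction of the line joining $\psi(\xi_0)$ to $\psi(\xi_1)$ is outside the kernel at both points.

Choose local holomorphic sections of $\tau$ through $\xi_0$ and $\xi_1$. After changing the coordinates $y$ by an element of $\mathrm{GL}_{n+1}(\CC\{\tau\})$, their images under $\psi$ are the constant points $[1:0:\dots:0]$ and $[0:1:0:\dots:0]$. The $\sigma_j$ remain a $\CC\{\tau\}$-basis of the forms of degree $m$.

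Near $\xi_0$ put $u_i=y_i/y_0$. The vector field $\tau^e\partial/\partial u_1$ is holomorphic and tangent to the fibres, and by our choice it is nonzero at $\xi_0$. So there are coordinates $(\tau,z)$ in which it equals $\partial/\partial z_1$ and the chosen section is $\{z=0\}$. Write $z'=(z_2,\dots,z_n)$ and $u'=(u_2,\dots,u_n)$. Then $u_1-\tau^ez_1$ and $u'$ do not depend on $z_1$, and they vanish at $z=0$. Hence
\[
u_1\equiv\tau^ez_1 \bmod (z'),\qquad u'\equiv M_0(\tau)\,z' \bmod (z')^2
\]
for some matrix $M_0(\tau)$. Since $\det J$ is $\tau^\alpha$ times a unit near $\xi_0$, the order of $\det M_0$ in $\tau$ is $\alpha-e$. Exchanging $y_0$ and $y_1$, we get similar coordinates and a matrix $M_1$ at $\xi_1$.

To each exponent $\nu=(\nu_0,\nu_1,\nu')$ of degree $m$ we attach a $\CC\{\tau\}$-linear functional $L_\nu$ on forms $\sigma$ of degree $m$:
\begin{itemize}
\item if $\nu_1\leq\nu_0$, then $L_\nu(\sigma)$ is the coefficient of $z_1^{\nu_1}(z')^{\nu'}$ in $\sigma/y_0^m$ at $\xi_0$;
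\item if $\nu_1>\nu_0$, then $L_\nu(\sigma)$ is the coefficient of $z_1^{\nu_0}(z')^{\nu'}$ in $\sigma/y_1^m$ at $\xi_1$.
\end{itemize}
Each $L_\nu(\sigma)$ is divisible by $\tau^{V(\sigma)}$. So $\sum_jV(\sigma_j)$ is at most the order of $\det(L_\nu(\sigma_j))$, and this order can be computed in the monomial basis instead.

In that basis, ordered by $|\nu'|$, the matrix is block triangular. It has one diagonal block for each $(\nu_0,\nu_1)$, namely $\tau^{e\min(\nu_0,\nu_1)}\Sym^iM$, where $i=m-\nu_0-\nu_1$ and $M$ is $M_0$ or $M_1$. The order of $\det\Sym^iM$ is $\frac{i(\alpha-e)}{n-1}$ times the size of the block. Therefore
\[
\sum_jV(\sigma_j)\leq\sum_{|\nu|=m}\Big(e\min(\nu_0,\nu_1)+\frac{\alpha-e}{n-1}\,|\nu'|\Big).
\]
For fixed $\nu'$, the mean of $\min(\nu_0,\nu_1)$ is at most $\frac14(\nu_0+\nu_1)$. Over all $\nu$, each entry of $\nu$ has mean $\frac m{n+1}$. So the right-hand side is at most $\frac{mN_m}{n+1}\big(\frac e2+\alpha-e\big)$.
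\end{proof}

\begin{prop}\label{prop:Pn}
In case (P), if $D$ is GIT semistable and $Z\neq\cX_0$, then $\Phi(E)>0$.
\end{prop}
\begin{proof}
By \eqref{eq:nondeg}, there are coordinates on $\cX_0$ whose $n+1$ coordinate points lie in $Z$. If $\nu$ is the exponent of a monomial of $h_w$ in these coordinates, then $\mult_Z(h_w)\leq d-\nu_i$ for every $i$. Hence $\mult_Z(h_w)\leq\frac{nd}{n+1}$.

Put $\theta=\frac{cd}{n+1}$. Then $r=(n+1)(1-\theta)$, and \eqref{eq:range} says that $(2n-1)\theta<1$. Lemma \ref{lem:Izumi} gives $c\,V(\tilde h)\leq n\theta e$ and $\alpha\geq e>0$. By Lemmas \ref{lem:identity} and \ref{lem:secant},
\[
\Phi(E)\geq\alpha-n\theta e-(1-\theta)\Big(\alpha-\frac e2\Big)=\theta(\alpha-e)+\frac e2\big(1-(2n-1)\theta\big)>0.\qedhere
\]
\end{proof}

\subsection{GIT stability implies K-stability}

\begin{theorem}\label{thm:GITtoK}
In cases (C) and (P), if $(X,D)$ is GIT semistable (respectively polystable), then $(X,cD)$ is a klt log Fano pair and is K-semistable (respectively K-polystable).
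\end{theorem}
\begin{proof}
By Lemma \ref{lem:GIT}, $X$ is normal. Let $E$ be a divisor over $X$. If $Z\neq\cX_0$, then $\Phi(E)>0$ by Propositions \ref{prop:cubic} and \ref{prop:Pn}. If $Z=\cX_0$, then Lemma \ref{lem:identity} shows that $\Phi(E)=\mu(w)\geq0$ and that the Rees algebra of $v$ defines $\cX$. In this case $h_w$ does not vanish on the integral scheme $\cX_0$, so the central pair is the one defined by the initial forms. If $(X,D)$ is polystable and $\mu(w)=0$, this pair is isomorphic to $(X,D)$. Now apply Theorem \ref{thm:val}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

To pass from Theorem \ref{thm:GITtoK} to moduli spaces we need the standard facts on which the Gromov--Hausdorff compactification is built.

\begin{theorem}[{\cite{CDS,TW,Ber,BBEGZ}; see also \cite[\S3]{ADL}}]\label{thm:KE}
Fix $c$ and one of the cases (C), (P).
\begin{enumerate}[(i)]
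\item A smooth K-polystable pair $(X,cD)$ has a K\"ahler--Einstein metric with cone angle $2\pi\beta$ along $D$.
\item Any sequence of such pairs has a subsequence converging in the Gromov--Hausdorff sense to a klt log Fano pair $(X_\infty,cD_\infty)$ with a weak K\"ahler--Einstein metric. For some $m$, and for suitable embeddings by the complete systems $|-mK|$, the varieties converge to $X_\infty$ in the Hilbert scheme and the divisors converge to $D_\infty$ as cycles.
\item A klt log Fano pair with a weak K\"ahler--Einstein metric is K-polystable, and the metric is unique up to automorphisms.
\end{enumerate}
\end{theorem}

The Gromov--Hausdorff compactification $\MK$ is the space of isomorphism classes of these limits. As usual, convergence takes into account the complex structure and the divisor. It is a compact metrisable space in which the smooth pairs are dense.

A \emph{$\QQ$-Gorenstein family of log Fano pairs} over a smooth curve is a flat projective family $(\mathcal W,c\cD)$ with normal connected klt fibres, such that $-K_{\mathcal W}-c\cD$ is $\QQ$-Cartier and relatively ample.

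\begin{theorem}[{Blum--Xu \cite[Theorem 1.1]{BX}}]\label{thm:BX}
Suppose that two $\QQ$-Gorenstein families of log Fano pairs over a smooth pointed curve $(B,0)$ are isomorphic over $B\setminus\{0\}$. If both central fibres are K-polystable, then they are isomorphic.
\end{theorem}

We write $[p]\in\MG$ for the image of a point $p$ of the semistable locus $\cH^{ss}$. We will use \emph{curve selection}: a point in the closure of the image of a morphism of varieties is the limit of the image of some punctured smooth curve mapping to the source.

\begin{lemma}\label{lem:limit}
Let $(\mathcal W,c\cD)\to B$ be a $\QQ$-Gorenstein family of log Fano pairs, induced over $B\setminus\{0\}$ by a morphism $\gamma\colon B\setminus\{0\}\to\cH^{sm}$. If its central fibre is K-polystable, then it is isomorphic to the GIT polystable pair representing $\lim_{b\to0}[\gamma(b)]$.
\end{lemma}
\begin{proof}
Let $p$ be a polystable point over the limit. The closure of $G\cdot\mathrm{graph}(\gamma)$ in $B\times\cH^{ss}$ is closed and invariant, so its image in $B\times\MG$ is closed. It therefore meets the fibre over $(0,[p])$, and so contains $(0,p)$. By curve selection, after a base change we can translate $\gamma$ by a morphism $B\setminus\{0\}\to G$ so that it extends with $\gamma(0)=p$. This gives a second family, whose central fibre is K-polystable by Theorem \ref{thm:GITtoK}. Apply Theorem \ref{thm:BX}.
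\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cubic} and \ref{thm:Pn}]
\emph{Polystability.} GIT polystable pairs are K-polystable by Theorem \ref{thm:GITtoK}. Conversely, a K-polystable pair in $\cH$ with $X$ normal is klt \cite[\S9]{BHJ}. Lemma \ref{lem:limit}, applied to a general curve in $\cH$ through it, shows that it is isomorphic to a GIT polystable pair. The isomorphism preserves $\cO(1)$, so the two pairs lie in the same orbit.

\smallskip
\emph{The homeomorphism.} All smooth pairs are K\"ahler--Einstein, by Lemma \ref{lem:GIT} and Theorems \ref{thm:GITtoK} and \ref{thm:KE}(i). Let $p_i\in\cH^{sm}$ be a sequence converging in $\MK$ to $(X_\infty,cD_\infty)$. Let $\eta$ be any accumulation point of $([p_i])$ in the compact space $\MG$. We claim that $(X_\infty,D_\infty)$ is the polystable pair representing $\eta$.

Take $m$ as in Theorem \ref{thm:KE}(ii), for a subsequence with $[p_i]\to\eta$. Let $\mathcal F$ be the variety parametrising points of $\cH^{sm}$ together with a basis of $H^0(-mK_X)$. It maps to $\MG\times\mathrm{Hilb}\times\mathrm{Chow}$, and $(\eta,X_\infty,D_\infty)$ lies in the closure of the image. Curve selection gives a flat family $(\mathcal W,c\cD)\to B$ with central fibre $(X_\infty,cD_\infty)$, whose other fibres are smooth pairs tending to $\eta$ in $\MG$. On the generic fibre, $-K_{\mathcal W}-c\cD$ is $\QQ$-linearly equivalent to a positive multiple of the hyperplane class. As all fibres are integral, the same holds on $\mathcal W$ after shrinking $B$. So the family is $\QQ$-Gorenstein, and the claim follows from Theorem \ref{thm:KE}(iii) and Lemma \ref{lem:limit}.

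Thus every point of $\MK$ is the isomorphism class of a GIT polystable pair. This defines an injective map $\phi\colon\MK\to\MG$. By the claim, $\phi(p_i)\to\phi(p)$ whenever smooth pairs $p_i$ converge to a point $p\in\MK$. Smooth pairs are dense and both spaces are metrisable, so a diagonal argument shows that $\phi$ is continuous. Its image is compact and contains the dense image of $\cH^{sm}$. Hence $\phi$ is a continuous bijection of compact Hausdorff spaces, and so a homeomorphism.

\smallskip
\emph{The CM line bundle.} In case (C), let $\pi\colon(\mathcal U,\cD)\to\cH^{ss}$ be the universal pair, polarised by $\mathcal L=\cO_{\PP^3}(1)$. The Hilbert polynomials of the fibres are $N_m=\frac32m^2+\frac32m+1$ and $3m$. With these values, \cite[Definition 2.2]{GMS} reads, in additive notation,
\[
\Lambda_{CM,\beta}=(8-2c)\lambda_3-6\lambda_2+3c\,\tilde\lambda_2,
\]
where $\det\pi_*\mathcal L^m=\sum_i\binom mi\lambda_i$ and $\det\pi_*(\mathcal L^m|_\cD)=\sum_i\binom mi\tilde\lambda_i$ for large $m$. Twisting $\mathcal L$ by a line bundle $T$ from the base adds $9T$, $12T$ and $6T$ to $\lambda_3$, $\lambda_2$ and $\tilde\lambda_2$. This leaves $\Lambda_{CM,\beta}$ unchanged, so the relative anticanonical polarisation gives the same result. Multiplication by $f$ and by $h$ gives $G$-equivariant exact sequences
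\begin{gather*}
0\to\CC[x]_{m-3}\otimes\cO(-1,0)\to\CC[x]_m\otimes\cO\to\pi_*\mathcal L^m\to0,\\
0\to\pi_*\mathcal L^{m-1}\otimes\cO(0,-1)\to\pi_*\mathcal L^m\to\pi_*(\mathcal L^m|_\cD)\to0 .
\end{gather*}
Hence $\det\pi_*\mathcal L^m=\cO\big(\binom m3,0\big)$ and $\det\pi_*(\mathcal L^m|_\cD)=\cO\big(\binom{m-1}2,N_{m-1}\big)$. It follows that $\lambda_3=\cO(1,0)$, $\lambda_2=0$ and $\tilde\lambda_2=\cO(1,3)$. Therefore
\[
\Lambda_{CM,\beta}=\cO(8+c,9c)=\cO\big(9-\beta,\,9(1-\beta)\big).
\]
This is the linearisation defining $\MG_{t(\beta)}$, so it descends to an ample $\QQ$-line bundle on the quotient.
\end{proof}

\end{document}
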